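\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\size}{\mathsf{size}}

\begin{document}
\begin{frontmatter}
\title{Streamable Regular Transductions with Polylogarithmic Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Cost Register Automaton (CRA) performs a bounded number of arithmetic operations per data item. If it may copy registers, however, its values can reach $n$ bits on a stream of $n$ bits. Direct evaluation then takes linear time per item and quadratic time overall. We show that this cost is avoidable for all of linear arithmetic. Every unambiguous CRA over Presburger-definable operations, including addition, subtraction, minimum, maximum, conditionals and integer division by constants, can be evaluated deterministically on a pointer machine in worst-case time $O(\log^2 n)$ per input bit. Every comparison is decided exactly, and the sign and leading digits of the output are reported after each item. A second algorithm takes total time $O(n\log n)$, which matches the best known bound for the special case of greatest common divisors. The same bounds hold for weighted automata over the rationals, for copyless CRAs with multiplication, and for recurrent networks with rational weights and piecewise-linear activations.
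\end{abstract}
\end{frontmatter}

\section{Introduction}

A monitor for a data stream has to finish with one item before the next arrives. Finite automata do so in constant time. Quantitative monitors also maintain numbers, and the time they need depends on how large these numbers become.

Alur, Fisman, Mamouras, Raghothaman and Stanford \cite{AFMRS} proposed unambiguous \emph{Cost Register Automata} (CRAs) as a model of such monitors, and called the functions they compute \emph{streamable regular transductions}. They name constant or logarithmic cost per item as the goal, and show that a CRA executes a bounded number of data operations per item. They also point out that this count can be misleading: if registers may be copied, addition alone produces values with linearly many bits. Discounted sums, probabilistic automata and value iteration all behave in this way. Updating such a register takes time proportional to the length of the whole stream seen so far.

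Two familiar remedies fail. Rounding is unsound, because subtraction can bring any digit of a register to the front, and one wrong comparison can change all later values. Multiplying the update matrices along a balanced tree is impossible in the presence of $\min$ and $\max$, because the matrix for a step is known only after the earlier comparisons have been decided. Indeed, some CRAs over $\min$ and $+$ compute P-complete functions \cite{AKM}. To our knowledge, no subquadratic bound was known for this class, even when the whole input is given in advance.

We prove that polylogarithmic time per input bit suffices, in the worst case and without randomization. The algorithm does not keep the registers up to date. It keeps summaries of their contents at logarithmically many past moments. A summary of about $m$ bits determines the leading digits of every linear form with $m$-bit coefficients, whatever cancellation occurs in it. It therefore remains useful for $\Omega(m)$ steps on every possible continuation of the input, which is long enough to prepare its replacement.

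In section~\ref{sec:cra} we state the main theorem and reduce it to a problem about matrix products. Section~\ref{sec:delay} proves the worst-case bound, using a decomposition of Frank and Tardos \cite{FT}. Section~\ref{sec:amortized} saves a logarithmic factor in the total time, by discovering cancellations only when they occur. Section~\ref{sec:other} treats weighted automata and other models, and section~\ref{sec:related} discusses related work.

\section{Piecewise-Linear Cost Register Automata}
\label{sec:cra}

We first fix the class of automata and the cost model. We then isolate the data structure problem that occupies the rest of the paper.

\subsection{Syntax and Semantics}

A \emph{data word} is a sequence of items $(a,d)$, where $a$ is a tag from a finite alphabet and $d\in\Z$. A CRA \cite{ADDRY,AFMRS} is a finite automaton over the tags, equipped with finitely many registers. Initial states assign constants to the registers. Each transition carries a parallel assignment, whose right-hand sides are expressions in the registers and the current data value $\val$. Each final state carries an output expression.

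A CRA is \emph{unambiguous} (a UCRA) if every word has at most one accepting run. It then computes a partial function from data words to values. It is \emph{copyless} if each register occurs at most once among the right-hand sides of each assignment, and at most once in each output expression. We do not assume this unless we say so.

\begin{definition}[Piecewise-linear CRA]
An operation $\Z^r\to\Z$ is \emph{Presburger} if its graph is first-order definable in $(\Z,+,<,0,1)$. A CRA is \emph{piecewise linear} if its expressions are built from registers, $\val$ and integer constants, using Presburger operations and products of the form $\val\cdot e$.
\end{definition}

Presburger operations include $+$, $-$, $\min$, $\max$, quotient and remainder by a constant, and ``if $x\le y$ then $z$ else $z'$''. We use their standard normal form \cite{Cluckers}. For each such operation, $\Z^r$ splits into finitely many pieces, each defined by a Boolean combination of linear inequalities and congruences, and on each piece the operation is affine with rational coefficients.

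\subsection{Examples}

\begin{example}[Rounding fails]
Let a CRA load integers $0\le x\le z$, and then execute $x:=z-|2x-z|$ on every further item. This iterates the tent map on $x/z$. Each step doubles the distance between nearby starting points on the same side of $1/2$. Hence an evaluator that keeps $p$ leading digits can misjudge the sign of $2x-z$ after about $p$ steps.
\end{example}

\begin{example}[Greatest common divisors]
\label{ex:gcd}
Let a CRA load positive integers $x,y$ with $x$ odd. On each further item, while both are nonzero, it halves the even one if there is one, and otherwise replaces the larger one by $|x-y|/2$. Each such step preserves the greatest common divisor and at least halves $xy$. After $1+\log_2(xy)$ steps, the output $x+y$ is the greatest common divisor.
\end{example}

\subsection{Complexity of Evaluation}

We measure time on a pointer machine, that is, a storage modification machine \cite{Sch80}. A RAM with words of logarithmic length simulates it with constant overhead. We use two known facts.

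\begin{itemize}
\item[(F1)] Products, quotients and remainders of $m$-bit integers can be computed in time $O(m)$. Multiplication is in \cite{Sch80}, and division reduces to it by Newton iteration.
\item[(F2)] Given a rational $y$ and an integer $R\ge1$, both of $O(m)$ bits, one can find integers $q,w$ with $1\le q\le R$ and $|qy-w|\le 1/R$ in time $O(m\log m)$. The fraction $w/q$ is the last convergent of $y$ with denominator at most $R$. It is found by the fast continued fraction algorithm \cite{Sch71}, together with (F1).
\end{itemize}

If multiplication is instead charged at its Turing machine cost $O(m\log m)$ \cite{HvdH}, all our bounds grow by one logarithmic factor.

Let $\size(d)$ be one plus the number of binary digits of $d$. The size of a data word is the sum of the sizes of its values.

An output may be too long to print after every item, so we report its leading digits. For $p\ge1$, a \emph{$p$-approximation} of a number $y$ is a floating-point number $\hat y=u2^e$, with $u,e\in\Z$ and $|u|\le2^{p+4}$, such that
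\[
|\hat y-y|\le 2^{-p}|y|.
\]
The error is relative, so $\hat y$ has the sign of $y$ and vanishes exactly when $y$ does. A number known with relative error $2^{-p-2}$ can be rounded to a $p$-approximation.

\begin{theorem}[Main theorem]
\label{thm:main}
Let $f$ be computed by a piecewise-linear UCRA, and fix $p_0\ge1$. There are two deterministic algorithms that read a data word item by item. After each prefix $w$, and before reading on, they report whether $f(w)$ is defined and, if it is, a $p_0$-approximation of $f(w)$. Let $n$ be the size of $w$.
\begin{enumerate}
\item The first algorithm spends time $O(\size(d)\log^2 n)$ on the last item $(a,d)$ of $w$, in the worst case. On request it also gives a $p$-approximation of $f(w)$, for any $p\ge2$, in time $O(p\log p+\log n)$.
\item The second algorithm spends total time $O(n\log n)$ on $w$.
\end{enumerate}
Both can give the exact value $f(w)$ on request in time $O(n\log n)$.
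\end{theorem}

Since signs are exact, any fixed Presburger condition on the registers can be monitored exactly within these bounds. By Example~\ref{ex:gcd}, improving the total time in part~2 would improve the best known bound for integer greatest common divisors in the same model.

\subsection{Reduction to Matrix Products}

\begin{definition}[Tracking problem]
Fix integers $k\ge1$ and $Q\ge2$, a vector $x_0\in\Z^k$, and a finite set of $k\times k$ integer matrices. In step $t=1,2,\ldots$, a client chooses a matrix $A_t$ from this set, with the promise that
\[
x_t=A_tx_{t-1}/Q
\]
is an integer vector. Put $v_t=Q^tx_t=A_t\cdots A_1x_0$. After step $t$, a \emph{tracker} must report $x_t\bmod Q$ and approximations, of a fixed precision, of the coordinates of $v_t$. The client may use these reports to choose $A_{t+1}$.
\end{definition}

\begin{lemma}
\label{lem:reduction}
For every piecewise-linear UCRA there is a client that processes an item $(a,d)$ in $O(\size(d))$ steps, with constant work of its own per step. Afterwards it knows whether the output is defined, and if so the output is the ratio of two designated coordinates of $v_t$.
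\end{lemma}

\begin{proof}
The subset construction of \cite{AFMRS} turns a UCRA into a deterministic CRA. Its expressions are constants and the original expressions with registers renamed, so it is still piecewise linear. The client keeps its control state.

Expand each assignment and output expression into a fixed sequence of single operations. The vector $x_t$ has a coordinate for each register, for $\val$, for each temporary value, for scratch work, and for the constant $1$. Let $Q\ge2$ be a common multiple of all moduli and denominators in the normal forms of the operations.

Assigning a rational linear combination of coordinates to one coordinate is a single step, provided the denominators divide $Q$ and the result is an integer. Its matrix is $QI$ with one row replaced.

To execute a Presburger operation, the client first determines the relevant piece. It decides a congruence from $x_t\bmod Q$. It decides an inequality by writing the linear form to the scratch coordinate and reading its sign. It then executes the affine map of that piece, whose value is an integer.

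To compute $\val\cdot e$, the client runs through the stored digits of $d$ by Horner's rule, using steps $y:=2y$ and $y:=2y\pm e$. Taking $e=1$ loads $\val$ itself.

Finally, the output is the ratio of its coordinate in $v_t$ to the coordinate that represents $1$.
\end{proof}

A word of size $n$ thus causes $O(n)$ steps, and a $p$-approximation of the output comes from $(p+5)$-approximations of two coordinates of $v_t$.

Write
\[
\Pi(s,t)=A_t\cdots A_{s+1},\qquad\text{so that}\qquad v_t=\Pi(s,t)\,v_s .
\]
Our trackers store the list $A_1,\ldots,A_t$. By (F1), a balanced product of $\ell$ consecutive matrices takes time $O(\ell\log(2\ell))$. Computing $\Pi(0,t)$ in this way proves the last sentence of Theorem~\ref{thm:main}. Parts 1 and 2 will follow from Theorems~\ref{thm:delay} and~\ref{thm:amortized}.

\section{Evaluation with Polylogarithmic Delay}
\label{sec:delay}

Every quantity that the client can inspect during the next $\ell$ steps is a linear form in the present vector, with coefficients of $O(\ell)$ bits. We first show how to summarize a vector with respect to all such forms. We then build each summary from a larger and older one.

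\subsection{Probes and Queries}

A \emph{probe} is a row vector $a\in\Z^k$, and $\|a\|$ is the sum of the absolute values of its entries.

\begin{definition}[Query]
An \emph{$m$-query} to a vector $v\in\Z^k$ supplies a probe $a$ with $\|a\|\le2^m$, and asks for an $m$-approximation of $av$.
\end{definition}

We write $\lambda$ for a bound on the number of bits in the exponents of our floating-point numbers. For $m$-queries at time $t$ we can take $\lambda=O(\log(t+m+1))$, since the entries of $v_t$ have $O(t+1)$ bits. Constants in $O(\cdot)$ may depend on the tracking problem.

\begin{lemma}[Sums]
\label{lem:sum}
Suppose we are given $P$-approximations of $y_1,\ldots,y_k$ and integers $c_1,\ldots,c_k$ of $O(P)$ bits. Let $F=\max_i|c_iy_i|$. In time $O(P+\lambda)$ we can compute a floating-point number $S$ with $|S-\sum_ic_iy_i|\le4k2^{-P}F$.
\end{lemma}

\begin{proof}
Form the products $c_i\hat y_i$ exactly. Each has error at most $2^{-P}F$ and absolute value at most $2F$. Truncate them at a common binary position, about $P$ places below the largest, so that each changes by at most $2^{1-P}F$. Then add them.
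\end{proof}

The estimate is useful only when the sum is not much smaller than $F$. Our task is to arrange this.

\subsection{Summaries}

\begin{lemma}[Simultaneous approximation]
\label{lem:dirichlet}
Given $y\in\Q^k$ and an integer $E\ge2$, all of $O(m)$ bits, we can find in time $O(m\log m)$ an integer $1\le q\le E^{2^k}$ and a vector $w\in\Z^k$ with $\|qy-w\|_\infty\le1/E$.
\end{lemma}

\begin{proof}
Put $R_i=E^{2^{k-i}}$, so that $\prod_{l>i}R_l=R_i/E$. For $i=1,\ldots,k$, use (F2) to find $1\le q_i\le R_i$ such that $q_1\cdots q_iy_i$ is within $1/R_i$ of an integer. Let $q=q_1\cdots q_k$, which is at most $E^{2^k}$. Then $qy_i$ is within $(\prod_{l>i}q_l)/R_i\le1/E$ of an integer.
\end{proof}

The next lemma adapts the decomposition of Frank and Tardos \cite{FT}. The vector is accessed only through queries, so the running time does not depend on its length, except through $\lambda$.

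\begin{lemma}[Summary]
\label{lem:summary}
Let $C=k2^{k+4}$ and $m\ge2$. With at most $k^2$ many $Cm$-queries to $v$, and further time $O(m\log m+\lambda)$, we can build a table that answers every $m$-query to $v$ in time $O(m+\lambda)$.
\end{lemma}

\begin{proof}
Put $P=Cm$, $E=2^{m+3}$ and $\gamma=2^k(m+3)$. The choice of $C$ ensures
\begin{equation}
\label{eq:P}
P\ge k(\gamma+2)\qquad\text{and}\qquad P\ge2m+\gamma+7+\log_2k .
\end{equation}

\emph{Construction.} We define integer vectors $u_r=G_rv$, starting from $G_0=I$. Only the integer matrices $G_r$ are computed exactly.

In round $r$, query the rows of $G_r$ to obtain $P$-approximations $\hat u_r$ of the coordinates of $u_r$. Stop if they are all zero. Otherwise let $i$ be a coordinate where $\hat u_r$ has the largest absolute value, and put
\[
\mu_r=(u_r)_i\ne0,\qquad y_r=u_r/\mu_r .
\]
Then $\|y_r\|_\infty\le2$. Dividing the approximations and rounding gives a rational vector $\tilde y$ of $O(m)$ bits with
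\[
\|\tilde y-y_r\|_\infty\le2^{4-P}\le2^{-\gamma}/E .
\]
Apply Lemma~\ref{lem:dirichlet} to $\tilde y$ and $E$. We obtain $1\le q_r\le2^\gamma$ and $w_r\in\Z^k$ with
\begin{equation}
\label{eq:close}
\|q_ry_r-w_r\|_\infty\le2/E=2^{-m-2}.
\end{equation}
With $e_i$ the $i$-th unit row vector, set $G_{r+1}=(q_rI-w_re_i)G_r$. Thus
\begin{equation}
\label{eq:next}
u_{r+1}=q_ru_r-\mu_rw_r=\mu_r(q_ry_r-w_r).
\end{equation}

If a coordinate of $y_r$ is an integer, then the same coordinate of $q_ry_r-w_r$ is an integer, and it vanishes by \eqref{eq:close}. So $u_{r+1}$ is zero at $i$ and wherever $u_r$ was zero. After at most $k$ rounds the vector is zero, and we stop.

The rows of $q_rI-w_re_i$ have norm at most $2^{\gamma+2}$. Hence the rows of every $G_r$ have norm at most $2^{k(\gamma+2)}\le2^P$, and all our queries are legal. The table consists of the triples $(q_r,w_r,\hat u_r)$.

\emph{Answering a query.} Let $\|a\|\le2^m$. Compute the integers $aw_r$. By \eqref{eq:next}, if $aw_r=0$ then $au_{r+1}=q_r\,au_r$. If all the $aw_r$ vanish, it follows that $av=0$, because the last vector is zero.

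Otherwise let $r$ be least with $aw_r\ne0$. Then $au_r=q_0\cdots q_{r-1}\,av$. Since $aw_r$ is a nonzero integer, \eqref{eq:close} gives
\[
q_r|au_r|=|\mu_r|\,\bigl|aw_r+a(q_ry_r-w_r)\bigr|\ge\tfrac34|\mu_r| .
\]
So $|au_r|\ge2^{-\gamma-1}|\mu_r|$, while each of the $k$ terms of $au_r$ is at most $2^{m+1}|\mu_r|$ in absolute value. Lemma~\ref{lem:sum}, applied to $\hat u_r$, therefore computes $au_r$ with relative error at most
\[
4k2^{-P+m+\gamma+2}\le2^{-m-2},
\]
by \eqref{eq:P}. Divide by $q_0\cdots q_{r-1}$ and round.
\end{proof}

\subsection{Levels}

Fix an integer $h\ge1$ such that $Q$ and the norms of all rows of the allowed matrices are at most $2^h$. Then
\[
\|a\,\Pi(s,t)\|\le2^{h(t-s)}\|a\| .
\]
We take $h$ to be at least the precision required of the tracker. For $j\ge0$, put
\[
\ell_j=(2C)^j,\qquad m_j=4h\ell_j .
\]
These parameters satisfy
\begin{equation}
\label{eq:levels}
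m_{j+1}/2=Cm_j\qquad\text{and}\qquad\ell_{j+1}\ge3\ell_j .
\end{equation}

\begin{definition}[Record]
A \emph{level-$j$ record for time $s$} consists of $x_s\bmod Q^{3\ell_j}$ and a procedure that answers $m_j$-queries to $v_s$. The constant vector $x_0$ serves as a record of every level for time $0$.
\end{definition}

\begin{lemma}[Using an old record]
\label{lem:old}
Suppose $0\le t-s<2\ell_j$, and we have $\Pi(s,t)$ and a level-$j$ record for time $s$. Then we can compute $x_t\bmod Q^{\ell_j}$ in time $O(\ell_j)$. We can also answer any $(m_j/2)$-query to $v_t$ with one query to the record and further time $O(\ell_j+\lambda)$.
\end{lemma}

\begin{proof}
We have $Q^{t-s}x_t=\Pi(s,t)x_s$, and we know the right-hand side modulo $Q^{3\ell_j}$. Dividing by $Q^{t-s}$ gives $x_t$ modulo $Q^{3\ell_j-(t-s)}$, which is enough.

If $\|a\|\le2^{m_j/2}$, then $a'=a\,\Pi(s,t)$ has norm at most $2^{m_j/2+2h\ell_j}=2^{m_j}$, and $av_t=a'v_s$. Query $a'$ and round.
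\end{proof}

By \eqref{eq:levels}, a record of level $j+1$ supplies exactly what is needed to build a more recent record of level $j$.

\begin{theorem}
\label{thm:delay}
There is a tracker that spends time $O(\log^2(t+1))$ on step $t$. After step $t$ it answers any $p$-query to $v_t$, for $p\ge2$, in time $O(p\log p+\log(t+1))$.
\end{theorem}

\begin{proof}
For every $j$ and every positive multiple $s$ of $\ell_j$, a \emph{job} $(j,s)$ builds a level-$j$ record for time $s$. The job is created at the end of step $s$, and it runs in the background during steps $s+1,\ldots,s+\ell_j$. Define
\[
\sigma_j(t)=\max\{0,\ (\lfloor t/\ell_j\rfloor-1)\ell_j\}.
\]
Then $t-\sigma_j(t)<2\ell_j$. If all jobs meet their deadlines, the level-$j$ record for time $\sigma_j(t)$ is complete at the end of step $t$.

Job $(j,s)$ uses the level-$(j+1)$ record for time $s'=\sigma_{j+1}(s)$, which is complete when the job is created. It computes $\Pi(s',s)$ from the stored list of matrices. By Lemma~\ref{lem:old} and \eqref{eq:levels}, it can then compute $x_s\bmod Q^{3\ell_j}$ and answer $Cm_j$-queries to $v_s$. It builds the table of Lemma~\ref{lem:summary} with $m=m_j$.

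Each of its at most $k^2$ queries is answered by a finished table, or from $x_0$, and causes no further queries. Since $\ell_{j+1}=O(\ell_j)$ and $\ell_j\le s$, the whole job takes time
\[
O\bigl(\ell_j\log(2\ell_j)+\log(s+1)\bigr)\le c\,\ell_j\log_2(s+1),
\]
for a constant $c$ independent of $j$ and $s$.

In step $t$, the tracker appends $A_t$ to the list. It advances each running job by $\lceil c\log_2(t+1)\rceil$ instructions, and then creates the jobs $(j,t)$ with $\ell_j\mid t$. By induction on time, every job meets its deadline. At most one job per level is running, and only levels with $\ell_j\le t$ have jobs. So the step takes time $O(\log^2(t+1))$, including the updates of one counter per level.

To answer a $p$-query, take the least $j$ with $m_j/2\ge p+2$. Then $\ell_j=O(p)$. Compute $\Pi(\sigma_j(t),t)$ in time $O(p\log p)$, apply Lemma~\ref{lem:old} to the level-$j$ record for time $\sigma_j(t)$, and round. The reports required after each step are obtained in the same way from level $0$.
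\end{proof}

\section{Evaluation in Logarithmic Amortized Time}
\label{sec:amortized}

A summary anticipates every cancellation that a query might reveal. If only the total time matters, we can wait for the cancellations to occur. The point is that boundedly many repairs suffice, however many queries are asked.

\begin{lemma}[Cache]
\label{lem:cache}
Let $C\ge14k$ and $m\ge1$. There is a procedure that answers any adaptive sequence of $m$-queries to $v$ using at most $k^2+k$ many $Cm$-queries to $v$ in total. Apart from these, it takes time $O(m+\lambda)$ per query.
\end{lemma}

\begin{proof}
Put $P=Cm$ and $\theta=2^{-6km}$. The procedure has $k$ slots. They hold linearly independent probes $b_1,\ldots,b_k$ of norm at most $2^m$, together with $P$-approximations $f_i$ of $b_iv$. Initially the probes are the unit vectors, at the cost of $k$ queries.

Given a probe $a$, use Cramer's rule to write
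\[
\Delta a=\sum_ic_ib_i,
\]
with integers $\Delta\ne0$ and $c_i$. These are determinants of matrices whose rows have norm at most $2^m$, so they are at most $2^{km}$ in absolute value. Let $\hat F=\max_i|c_if_i|$. Lemma~\ref{lem:sum} gives $S$ with
\[
|S-\Delta\,av|\le8k2^{-P}\hat F\le2^{-m-3}\theta\hat F,
\]
where the last step uses $P\ge14km\ge6km+m+6+\log_2k$.

If $|S|\ge\theta\hat F$, then $S/\Delta$ has relative error at most $2^{-m-2}$, and we round and return it. This includes the case $\hat F=0$, in which $S=av=0$.

Otherwise we have a \emph{miss}. Obtain a $P$-approximation of $av$ by a $Cm$-query, and return it after rounding. Choose $i$ with $|c_if_i|=\hat F>0$, and put $a$ and its approximation in slot $i$. The probes remain independent because $c_i\ne0$. The replaced probe had $b_iv\ne0$, and
\begin{equation}
\label{eq:drop}
|av|\le|\Delta\,av|\le2\theta\hat F\le2^{km+2}\theta\,|b_iv|<\frac{|b_iv|}{k2^{km}} .
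\end{equation}

We claim that each slot is overwritten at most $k$ times. Otherwise let $a_1,\ldots,a_{k+1}$ be its first $k+1$ occupants. All of them were replaced, so all the values $a_lv$ are nonzero. These probes are linearly dependent. By Cramer's rule there is a nontrivial relation $\sum_lz_la_l=0$ with integers $|z_l|\le2^{km}$.

Let $l$ be least with $z_l\ne0$. Then $l\le k$, since $a_{k+1}\ne0$. The values $|a_lv|$ decrease with $l$, so the relation gives
\[
|a_lv|\le k2^{km}|a_{l+1}v| .
\]
This contradicts \eqref{eq:drop}. Hence there are at most $k^2$ misses.
\end{proof}

\begin{theorem}
\label{thm:amortized}
There is a tracker that spends total time $O(n\log n)$ on the first $n\ge2$ steps.
\end{theorem}

\begin{proof}
Define $\ell_j$ and $m_j$ as before, now with $C=14k$. At time $t$, level $j$ holds a record for time
\[
\tau_j=\ell_j\lfloor t/\ell_j\rfloor .
\]
An interval on which $\tau_j$ is constant is an \emph{epoch} of level $j$. While $\tau_j=0$ the record is $x_0$, and nothing needs to be stored. In each later epoch, queries are answered by a fresh cache from Lemma~\ref{lem:cache} with $m=m_j$.

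We maintain the matrices $R_j=\Pi(\tau_{j+1},\tau_j)$, which are initially the identity. In step $t$, put $K_0=A_t$. For $j=0,1,\ldots$, as long as $\ell_j\mid t$, the matrix $K_j$ equals $\Pi(t-\ell_j,t)$, and we proceed as follows.
\begin{itemize}
\item If $\ell_{j+1}\nmid t$, replace $R_j$ by $K_jR_j$.
\item Otherwise put $K_{j+1}=K_jR_j$ and reset $R_j$ to the identity.
\end{itemize}
We then renew the records of the levels that start a new epoch, from the highest downwards.

Since $\tau_j-\tau_{j+1}<\ell_{j+1}$, Lemma~\ref{lem:old} applies to $R_j$ and the record of level $j+1$. By \eqref{eq:levels}, it provides the residue that level $j$ needs. It also converts each $Cm_j$-query made by the cache of level $j$ into one query to level $j+1$. That query may itself be a miss, but the recursion ends at the first level with $\tau_j=0$. As $\tau_0=t$, level $0$ provides the reports to the client, with $k$ queries per step.

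Charge to each epoch of level $j$ its matrix products, its residue, and the work of level $j+1$ on the queries that this epoch issues. Further queries issued by level $j+1$ are charged to the epoch of level $j+1$. By Lemma~\ref{lem:cache}, an epoch issues at most $k^2+k$ queries. Its charge is therefore $O(\ell_j+\log n)$.

Level $j$ has at most $n/\ell_j$ epochs with $\tau_j>0$. Including the reports, the total time is
\[
O(n\log n)+\sum_{j:\ \ell_j\le n}\frac n{\ell_j}\,O(\ell_j+\log n)=O(n\log n).\qedhere
\]
\end{proof}

Together with Lemma~\ref{lem:reduction}, this completes the proof of Theorem~\ref{thm:main}. The constant in Theorem~\ref{thm:delay} is exponential in the dimension $k$, because of Lemma~\ref{lem:dirichlet}. The algorithm of Theorem~\ref{thm:amortized} avoids that lemma.

\section{Relation to Weighted Automata and Other Models}
\label{sec:other}

We now extend Theorem~\ref{thm:main} in two directions: to rational registers, and to multiplication of registers in the copyless case.

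\begin{corollary}[Rational registers]
\label{cor:rational}
Theorem~\ref{thm:main} holds for UCRAs with registers in $\Q$ whose expressions use operations definable in $(\Q,+,<,0,1)$ and products $\val\cdot e$. The exact value is given as a fraction, not necessarily reduced.
\end{corollary}

\begin{proof}
By quantifier elimination, each operation is affine with rational coefficients on finitely many pieces defined by linear inequalities. Represent all values by integer numerators over one positive denominator $z$, which is a further coordinate. An affine instruction whose coefficients have common denominator $D$ becomes an integer linear map that multiplies $z$ and the unchanged numerators by $D$. Inequalities become sign tests on numerators. The value $\val$ is loaded as $\val\cdot z$, and the output is the ratio of a numerator to $z$. The rest of Lemma~\ref{lem:reduction} is unchanged.
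\end{proof}

A weighted automaton over $\Q$ is a one-state CRA that uses addition and multiplication by constants \cite{AFMRS}. So after every letter we can decide whether its value is below, equal to or above a fixed rational threshold, in worst-case time $O(\log^2n)$. This covers the cut-point languages of probabilistic automata with rational probabilities. It also covers the online word problem of every finitely generated subgroup of $\mathrm{GL}_k(\Q)$.

The corollary applies as well to discounted aggregates combined with $\min$ and $\max$, and to exact value iteration in a fixed Markov decision process or stochastic game with rational parameters. A further instance is a fixed recurrent network with rational weights and rational piecewise-linear activations, such as ReLU. Its first $n$ steps on a binary input stream can be simulated exactly in time $O(n\log n)$.

\begin{corollary}[Copyless multiplication]
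Theorem~\ref{thm:main} holds for copyless UCRAs over $\Z$ with constants and the operations $+$, $-$, $\times$, $\min$ and $\max$.
\end{corollary}

\begin{proof}
For each set $S$ of registers, introduce a register $y_S$ that holds $\prod_{x\in S}x$. Consider an assignment $\eta$, and fix the outcomes of all its occurrences of $\min$ and $\max$. Since $\eta$ is copyless, every subexpression of $\eta$ is then multilinear in the registers, with coefficients in $\Z[\val]$. So is every product $\prod_{x\in S}\eta(x)$. Each of these is therefore a linear combination of the $y_T$, with coefficients in $\Z[\val]$.

Consequently the outcomes can be determined, innermost first, by comparing piecewise-linear expressions in the $y_T$. The new value of $y_S$ is selected from finitely many such expressions by conditionals. Output expressions are treated in the same way. We obtain an equivalent piecewise-linear CRA with the same underlying finite automaton.
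\end{proof}

\section{Related Work}
\label{sec:related}

\paragraph{\bf\em Cost register automata and monitors}
CRAs were introduced in \cite{ADDRY}. The unambiguous model and the discussion of its cost per item are from \cite{AFMRS}. Allender and Mertz \cite{AM} and Allender, Krebs and McKenzie \cite{AKM} study the parallel complexity of evaluation. The P-completeness result of \cite{AKM} is evidence against fast parallel evaluation, and is consistent with our sequential bounds. Ferr\`ere, Henzinger and Sara\c{c} \cite{FHS} compare the expressive power of monitors with counters, adders and other arithmetic registers. Counters can be simulated by Turing machines in real time \cite{SV}, but their values have only logarithmically many bits. Siegelmann and Sontag \cite{SS} showed that rational recurrent networks simulate Turing machines. Corollary~\ref{cor:rational} bounds the cost of the converse simulation.

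\paragraph{\bf\em Computing with leading digits}
Running many steps of Euclid's algorithm on leading digits goes back to Lehmer \cite{Lehmer}. Knuth \cite{Knuth} and Sch\"onhage \cite{Sch71} made this recursive, and Bernstein and Yang \cite{BY} give a variant that works with low-order digits. Our treatment of residues follows that pattern. Bell and Schleimer \cite{BS} use a half-GCD strategy to solve the word problem of mapping class groups in quasi-linear time. For integer matrix groups, balanced multiplication gives a quasi-linear offline algorithm \cite{OS}. These are the closest results we know. They treat particular computations whose input is available in advance. Theorem~\ref{thm:main} treats every piecewise-linear program, works online, and bounds the time for each item.

\paragraph{\bf\em Sign-preserving approximation}
Frank and Tardos \cite{FT} showed how to replace a vector by a short one that gives the same signs on all small integer probes. The residual vectors in Lemma~\ref{lem:summary} are theirs. We replace lattice reduction by repeated continued fractions, retain magnitudes as well as signs, and build the decomposition from approximate queries. Raising the precision only when a floating-point test is inconclusive is standard in exact geometric computation \cite{Shewchuk}. Lemma~\ref{lem:cache} adds an exchange step that bounds the number of inconclusive tests.

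\paragraph{\bf\em Online computation}
Blocks of geometrically increasing length are used to make multiplication online in \cite{FS}. Rebuilding a data structure in the background is a standard way to obtain worst-case bounds \cite{OvL}. Our schedule combines these two ideas.

\section{Conclusion}

Streamable regular transductions over linear arithmetic can be evaluated with worst-case time $O(\log^2n)$ per input bit, or amortized time $O(\log n)$, even though their registers may hold linearly many bits. The saving concerns time only. Linear memory is necessary in general, since a piecewise-linear CRA can test two consecutive $n$-bit numbers for equality. We have not proved a lower bound on time, and we leave open whether $O(\log n)$ per bit can be achieved in the worst case.

\begin{thebibliography}{99}
\bibitem{AKM} E. Allender, A. Krebs, P. McKenzie, Better complexity bounds for cost register automata, MFCS 2017, 24:1--24:14.
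\bibitem{AM} E. Allender, I. Mertz, Complexity of regular functions, J. Comput. Syst. Sci. 104 (2019) 5--16.
\bibitem{ADDRY} R. Alur, L. D'Antoni, J. Deshmukh, M. Raghothaman, Y. Yuan, Regular functions and cost register automata, LICS 2013.
\bibitem{AFMRS} R. Alur, D. Fisman, K. Mamouras, M. Raghothaman, C. Stanford, Streamable regular transductions, arXiv:1807.03865.
\bibitem{BS} M. Bell, S. Schleimer, The word problem for the mapping class group in quasi-linear time, preprint, 2025.
\bibitem{BY} D. J. Bernstein, B.-Y. Yang, Fast constant-time gcd computation and modular inversion, IACR TCHES 2019(3).
\bibitem{Cluckers} R. Cluckers, Presburger sets and $p$-minimal fields, J. Symbolic Logic 68 (2003).
\bibitem{FHS} T. Ferr\`ere, T. A. Henzinger, N. E. Sara\c{c}, A theory of register monitors, LICS 2018.
\bibitem{FS} M. J. Fischer, L. J. Stockmeyer, Fast on-line integer multiplication, J. Comput. Syst. Sci. 9 (1974).
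\bibitem{FT} A. Frank, \'E. Tardos, An application of simultaneous Diophantine approximation in combinatorial optimization, Combinatorica 7 (1987).
\bibitem{HvdH} D. Harvey, J. van der Hoeven, Integer multiplication in time $O(n\log n)$, Ann. of Math. 193 (2021).
\bibitem{Knuth} D. E. Knuth, The analysis of algorithms, Proc. ICM 1970.
\bibitem{Lehmer} D. H. Lehmer, Euclid's algorithm for large numbers, Amer. Math. Monthly 45 (1938).
\bibitem{OS} A. Olshanskii, V. Shpilrain, Linear average-case complexity of algorithmic problems in groups, J. Algebra (2025).
\bibitem{OvL} M. H. Overmars, J. van Leeuwen, Worst-case optimal insertion and deletion methods for decomposable searching problems, Inform. Process. Lett. 12 (1981).
\bibitem{Sch71} A. Sch\"onhage, Schnelle Berechnung von Kettenbruchentwicklungen, Acta Informatica 1 (1971).
\bibitem{Sch80} A. Sch\"onhage, Storage modification machines, SIAM J. Comput. 9 (1980).
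\bibitem{SV} J. Seiferas, P. M. B. Vit\'anyi, Counting is easy, J. ACM 35 (1988).
\bibitem{Shewchuk} J. R. Shewchuk, Adaptive precision floating-point arithmetic and fast robust geometric predicates, Discrete Comput. Geom. 18 (1997).
\bibitem{SS} H. T. Siegelmann, E. D. Sontag, On the computational power of neural nets, J. Comput. Syst. Sci. 50 (1995).
\end{thebibliography}

\end{document}
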